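\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\env}{\mathrm{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{numb}[proposition]{\!\!}
\numberwithin{equation}{section}

\begin{document}
\title[Local counterexamples to the periodicity conjecture]{Local algebras,
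  unipotent twists\\ and the periodicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The periodicity conjecture predicted that a finite dimensional
  algebra whose simple modules are periodic is periodic as a
  bimodule. Enomoto recently found a counterexample with three simple
  modules. We show that the conjecture fails already for local
  algebras: over a finitely generated field it holds for local
  algebras if and only if the field is finite. In characteristic zero
  we construct local counterexamples of a new kind, in which the
  twisting automorphism is unipotent, and whose simple module has
  arbitrarily large period. They are deformations of Galois twisted
  quotients of the quantum plane. By extension of scalars we obtain
  counterexamples with unipotent twist over every field of
  characteristic zero. The residue fields of our local algebras are
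  proper extensions of the base field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article is concerned with algebras over which minimal projective
resolutions repeat themselves up to an automorphism. Let $k$ be a field
and $A$ a connected, non-semisimple, finite dimensional $k$-algebra
such that $A/\Rad(A)$ is separable. Write
$A^{\env}=A\otimes_kA^{\mathrm{op}}$, and consider the following
conditions.
\begin{itemize}
\item[(P~1)] There is $n\geq 1$ with $\Omega^nS\simeq S$ for every
  simple $A$-module $S$.
\item[(P~2)] $A$ is \emph{twisted periodic}: there are $n\geq 1$ and a
  $k$-automorphism $\varphi$ of $A$ such that
  $\Omega^n_{A^{\env}}(A)\simeq A_{\varphi}$. Here $A_{\varphi}$ is the
  bimodule $A$ with right action twisted by $\varphi$. We call
  $\varphi$ a \emph{twist} of $A$.
\item[(P~3)] $A$ is \emph{periodic}: there is $n\geq 1$ with
  $\Omega^n_{A^{\env}}(A)\simeq A$.
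\end{itemize}
The first two conditions are equivalent, by
Green-Snashall-Solberg~\cite{gss}; see~\cite{cdim} for general base
fields. The \emph{periodicity conjecture} asserts that they
imply~(P~3). It was put forward by Erdmann-Skowro\'nski~\cite{es:blocks}
over algebraically closed fields, and is stated over arbitrary fields
in~\cite[Question~1.2]{cdim} and~\cite[Conj.~1.1]{enomoto}. Over an
algebraically closed field it holds for blocks of group
algebras~\cite{es:blocks}, for algebras of finite representation
type~\cite{dugas}, and for trivial extensions of algebras with finite
outer automorphism group~\cite{cdim}.\medskip

In 2026 Enomoto~\cite{enomoto} disproved the conjecture. His example is
a modification of a weighted surface algebra~\cite{es:surface},
depending on a scalar $q$ of infinite order. It has three simple
modules, all of period four, and it has modules $U_\lambda$ with
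$\Omega^2U_\lambda\simeq U_{q\lambda}$. Two questions remain. Is more
than one simple module necessary? And does a failure of periodicity
always come from an eigenvalue of the twist which is not a root of
unity?\medskip

For the first question the commutative theory points to a positive
answer. A commutative local algebra with periodic residue field is a
hypersurface, and all its modules without free summands are periodic;
see~\cite{avramov,eisenbud}. The classical non-periodic modules with
bounded resolutions~\cite{gp,ls} do live over local algebras, but there
the simple module has unbounded Betti numbers. We show that both
questions have a negative answer. As far as we know, no example of
either kind has appeared before.

\begin{theorem}[Local counterexamples]\label{thm:local}
  Let $k$ be a field which is not algebraic over a finite field. Assume
  one of the following.
  \begin{enumerate}
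  \item[(a)] $k$ has a finite separable extension of degree divisible
    by $3$.
  \item[(b)] $k$ has characteristic zero and has a finite extension
    whose degree is not a power of $2$.
  \end{enumerate}
  Then there is a local $k$-algebra which is twisted periodic but not
  periodic. It has an indecomposable module whose even syzygies are
  pairwise non-isomorphic.
\end{theorem}

For finitely generated fields this settles the local case completely.

\begin{corollary}\label{cor:fg}
  Let $k$ be finitely generated over its prime field. The periodicity
  conjecture holds for local $k$-algebras if and only if $k$ is finite.
\end{corollary}

Our main construction answers both questions at once.

\begin{theorem}[Unipotent twists]\label{thm:main}
  Let $k$ be a field of characteristic zero and $K/k$ a cyclic extension
  of odd degree $\ell\geq 3$. Assume that $k$ contains a primitive
  $(\ell-1)$-th root of unity. There are a local $k$-algebra $A$ of
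  dimension $\ell^2(\ell^2+1)/2$ with residue field $K$, and a
  unipotent automorphism $\psi$ of $A$, with the following properties.
  \begin{enumerate}
  \item[(1)] The simple $A$-module has period $2(\ell-1)$.
  \item[(2)] There is a cyclic module $N$ of length $\ell-1$ such that
    the twisted modules $N_{\psi^m}$, $m\in\ZZ$, are pairwise
    non-isomorphic, and
    $$\Omega^2(N_{\psi^m})\simeq N_{\psi^{m+e}},\qquad
    e=\ell(\ell^2+1)/2.$$
  \item[(3)] A positive power of $\psi$ is a twist of $A$.
  \end{enumerate}
  In particular $A$ is twisted periodic and not periodic.
\end{theorem}

\begin{corollary}\label{cor:unipotent}
  Over a field $k$ there is a non-periodic, twisted periodic algebra
  with a unipotent twist if and only if $k$ has characteristic zero.
\end{corollary}

The construction has three steps. In Section~\ref{sec:cusp} we resolve
the simple module over a graded quotient
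$k\langle x,y\rangle/(yx-qxy,\,x^a-y^b)$ of the quantum plane. In
Section~\ref{sec:derivation} we let $x$ and $y$ act semilinearly on
$K$. The resulting algebra $\Lambda$ is still local, and each element of
trace zero in $K$ gives a derivation $\delta$ of $\Lambda$ of positive
degree. In Section~\ref{sec:deformation} we deform $\Lambda$ along
$\delta$, by the formula of Coll-Gerstenhaber-Giaquinto~\cite{cgg}. The
point is that this deformation turns the degree shift of graded
$\Lambda$-modules into the twist by a unipotent automorphism $\psi$.
Periodicity up to a degree shift over $\Lambda$ thereby becomes
periodicity up to a power of $\psi$. The bimodule statement is proved in
Section~\ref{sec:twist}.\medskip

Section~\ref{sec:cubic} treats cubic extensions in arbitrary
characteristic. The algebra used there is a Galois twisted version of
Enomoto's, and the computations follow his. The passage to general base
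fields is made in Section~\ref{sec:fields}.\medskip

We stress that a proper extension of the base field is essential for
our local examples. We do not decide the conjecture for local algebras
over an algebraically closed field or over $\RR$. Nor do we decide it for
symmetric algebras or for trivial extensions.

\section{Basic concepts}\label{sec:basic}
Modules are right modules. Maps between free modules are written as
matrices acting from the left on columns. Gradings are $\ZZ$-gradings,
$|u|$ is the degree of a homogeneous element $u$, and
$M(-m)_j=M_{j-m}$.

\begin{numb}[Twists and periods]\label{nr:twists}
  Let $R$ be a finite dimensional $k$-algebra and $\varphi$ an
  automorphism. For a module $N$ we denote by $N_\varphi$ the space $N$
  with the action $n\cdot r=n\varphi(r)$. The bimodule $R_\varphi$ is
  isomorphic to $R$ if and only if $\varphi$ is inner. If
  $\Omega^n_{R^{\env}}(R)\simeq R_\varphi$, then
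  $\Omega^{nm}_{R^{\env}}(R)\simeq R_{\varphi^m}$ for all $m\geq 1$. In
  this case $R$ is therefore periodic if and only if a positive power of
  $\varphi$ is inner. A module $N$ is \emph{periodic} if
  $\Omega^nN\simeq N$ for some $n\geq 1$, and the least such $n$ is its
  \emph{period}.
\end{numb}

The next lemma is the local case of known results;
compare~\cite[Thm.~1.4]{gss}. We include the short proof.

\begin{lemma}\label{lem:criterion}
  Let $R$ be a finite dimensional local $k$-algebra with radical
  $J\neq 0$, such that $S=R/J$ is a separable field extension of $k$.
  \begin{enumerate}
  \item[(1)] If $\Omega^nS\simeq S$, then $X=\Omega^n_{R^{\env}}(R)$ is
    free as a left module on one generator $\xi$, and
    $\xi r=\varphi(r)\xi$ for an automorphism $\varphi$. Thus
    $X\simeq R_\varphi$. If $R$ is positively graded with $R_0=S$, then
    $\xi$ can be chosen homogeneous, and $\varphi$ then preserves
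    degrees.
  \item[(2)] If $R$ is periodic, then so is every module without
    non-zero projective summands.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $Q_\bullet$ be the minimal projective bimodule resolution of $R$,
  chosen graded in the graded case. It splits as a complex of left
  modules and as a complex of right modules. So $X$ is projective on
  both sides, and $N\otimes_RQ_\bullet$ is a projective resolution of
  $N$ for each module $N$.

  (1) By separability the radical of $Q_i$ is $JQ_i+Q_iJ$. Hence
  $S\otimes_RQ_\bullet$ is minimal, and $X/JX\simeq\Omega^nS$ has the
  same dimension as $S$. Thus $X$ is left free of rank one, and
  $\xi r=\varphi(r)\xi$ defines an algebra endomorphism $\varphi$. As a
  non-zero projective right module, $X$ is faithful. So $\varphi$ is
  injective, hence bijective.

  (2) If $X\simeq R$, then $N\simeq N\otimes_RX$ is the direct sum of
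  $\Omega^nN$ and a projective module.
\end{proof}

\begin{numb}[Galois twisted algebras]\label{nr:galois}
  Let $K/k$ be a cyclic extension, $\theta$ a generator of $\Gal(K/k)$,
  and $B$ a graded $k$-algebra. We denote by $\Lambda=K\#B$ the space
  $K\otimes_kB$ with the multiplication determined by
  $$uc=\theta^{|u|}(c)\,u\qquad(u\in B\ \text{homogeneous},\ c\in K).$$
  This is a graded $k$-algebra which is free over $B$ on both sides. By
  the same rule, each graded $B$-bimodule $Y$ gives a graded
  $\Lambda$-bimodule $K\#Y$, and each graded vector space $V$ gives a
  graded $K$-bimodule $K\#V$. We have
  $$K\#(B\otimes_kV\otimes_kB)\simeq
  \Lambda\otimes_K(K\#V)\otimes_K\Lambda.$$
  This bimodule is projective, because $K\otimes_kK$ is semisimple.
\end{numb}

Before starting the proofs we describe the smallest case of
Theorem~\ref{thm:main}.

\begin{example}\label{ex:smallest}
  Let $K/\QQ$ be a cyclic cubic field, $\tau$ a generator of its Galois
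  group, and $\alpha\in K$ a non-zero element of trace zero. Let
  $\Lambda$ be generated over $K$ by $x$ of degree $2$ and $y$ of degree
  $5$, subject to
  $$xc=\tau(c)x,\qquad yc=\tau(c)y\quad(c\in K),\qquad yx=-xy,\qquad
  x^5=y^2.$$
  It has dimension $45$ over $\QQ$. It has a derivation of degree $3$
  with $\delta(K)=0$, $\delta(x)=\alpha y$ and $\delta(y)=-\alpha x^4$.
  The algebra $A$ is the vector space $\Lambda$ with the product
  $$u\ast v=\sum_{n\geq 0}\binom{-|u|/3}{n}\,u\,\delta^n(v).$$
  Let $J$ be its radical. For $t\in\frac13\ZZ$ consider the module
  $W_t=A/\bigl(K(x+t\alpha y)+J^2\bigr)$ of length two. Part~(2) of the
  theorem says that $\Omega^2W_t\simeq W_{t+5}$. For $t=0$ the number $5$
  can be seen by hand: the element
  $\eta=x^4y-\frac23\tau^2(\alpha)x^8$ satisfies $x\ast\eta=0$ and
  $\eta\ast(x+5\alpha y)=0$.
\end{example}

\section{The simple module over a quantum cusp}\label{sec:cusp}
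In this section $k$ is any field containing a primitive $b$-th root of
unity $q$, where $b\geq 2$. Let $a>1$ be an integer with
$a\equiv 1\pmod b$. We put
$$B=k\langle x,y\rangle/(yx-qxy,\ x^a-y^b),\qquad |x|=b,\quad |y|=a,$$
and abbreviate $s=x^{a-1}$ and $e=a(b+1)$. For $b=2$ these are the
contraction algebras of the Laufer flops, computed by
Donovan-Wemyss~\cite[Ex.~3.14]{dw}.

\begin{lemma}\label{lem:basis}
  The element $s$ is central in $B$, and $xs=y^b$, $y^{b+1}=0$. The
  monomials $x^iy^j$ with $0\leq i<a$ and $0\leq j\leq b$ form a basis
  of $B$. In particular $\dim B=e$.
\end{lemma}
\begin{proof}
  Since $q^{a-1}=1$, the element $s$ is central. From $yx^a=qx^ay$ we
  get $y^{b+1}=qy^{b+1}$, so $y^{b+1}=0$. Hence $B$ is the quotient of
  the skew polynomial ring $C[x]$ over $C=k[y]/(y^{b+1})$, with
  $yx=qxy$, by the element $f=x^a-y^b$. In $C[x]$ we have $xf=fx$ and
  $yf=qfy$. Thus $f$ is normal. It is also monic of degree $a$, so $B$ is
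  free over $C$ on $1,x,\dots,x^{a-1}$.
\end{proof}

The right ideal $xB$ is two-sided, and $B/xB=k[y]/(y^b)$. Therefore
\begin{equation}\label{eq:codim}
  \dim(xB+y^mB)=e-m\qquad(1\leq m\leq b).
\end{equation}

\begin{lemma}\label{lem:two-periodic}
  There is an exact sequence of graded modules
  $$0\lra(B/xB)(-e)\lra B(-b)\stackrel{x}\lra B\lra B/xB\lra 0.$$
\end{lemma}
\begin{proof}
  The kernel of left multiplication by $x$ has dimension $b$. It
  contains the independent elements $sy,\dots,sy^b$, so it equals $syB$.
  Since $sy\cdot x=0$, this is a copy of $B/xB$. Its generator has
  degree $b+(a-1)b+a=e$ in $B(-b)$.
\end{proof}

\begin{proposition}\label{prop:simple}
  The simple $B$-module $k$ has period $2b$. The syzygies $\Omega^ik$
  with $0<i<2b$ have dimension $e\pm1$.
\end{proposition}
\begin{proof}
  Consider the endomorphisms
  $$D_j=\begin{pmatrix} y^{b-j} & x\\ -s & -q^jy^j\end{pmatrix},\qquad
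  E_j=\begin{pmatrix} y^{j+1} & x\\
    -q^{-j}sy & -q^{-j}y^{b-j}\end{pmatrix}$$
  of $B^2$, the first for $1\leq j\leq b-1$ and the second for
  $0\leq j\leq b-1$. Lemma~\ref{lem:basis} and the rule
  $y^mx=q^mxy^m$ give
  $$E_{j-1}D_j=0=D_jE_j\qquad(1\leq j\leq b-1).$$
  We bound the ranks from below, by adding the dimension of the first
  projection of the image to the number of independent image vectors
  with first coordinate zero.

  By~\eqref{eq:codim} the first projection of $\Img E_j$ has dimension
  $e-j-1$. Moreover
  $$E_j\begin{pmatrix}0\\ sy^i\end{pmatrix}
  =\begin{pmatrix}0\\ -q^{-j}sy^{b-j+i}\end{pmatrix}
  \qquad(1\leq i\leq j).$$
  So $E_j$ has rank at least $e-1$. The first projection of $\Img D_j$
  has dimension $e-(b-j)$. Moreover
  $$D_j\begin{pmatrix}y^j\\ -s\end{pmatrix}
  =\begin{pmatrix}0\\ (q^j-1)sy^j\end{pmatrix},\qquad
  D_j\begin{pmatrix}0\\ sy^i\end{pmatrix}
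  =\begin{pmatrix}0\\ -q^jsy^{j+i}\end{pmatrix}
  \quad(1\leq i\leq b-j).$$
  As $q^j\neq1$, these $b-j+1$ vectors are independent. So $D_j$ has
  rank at least $e+1$.

  Since $\dim B^2=2e$, all these bounds are equalities, and
  $\Ker E_{j-1}=\Img D_j$ and $\Ker D_j=\Img E_j$. The second row of
  $E_0$ is $-s$ times the first, so $\Ker E_0$ is the kernel of
  $(y,x)\colon B^2\ra B$. The first column of $E_{b-1}$ is its second
  column $g=(x,-qy)^t$ times $s$. So $g\colon B\ra B^2$ has image
  $\Img E_{b-1}$, and its kernel has dimension one. We obtain an exact
  sequence
  $$0\ra k\ra B\xrightarrow{\,g\,}B^2\xrightarrow{D_{b-1}}B^2\ra\cdots
  \ra B^2\xrightarrow{D_1}B^2\xrightarrow{(y,x)}B\ra k\ra 0$$
  with $2b$ free terms, in which the maps between the terms $B^2$ are
  $D_{b-1},E_{b-2},\dots,E_1,D_1$. For $b=2$ only $D_1$ occurs. All
  entries lie in the radical, and the assertions follow.
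\end{proof}

\section{Galois twists and a derivation of positive degree}
\label{sec:derivation}
In this and the next two sections, $K/k$ and $\ell$ are as in
Theorem~\ref{thm:main}. We apply the preceding section with
$$b=\ell-1,\qquad a=(\ell^2+1)/2.$$
Indeed $a-1=b(\ell+1)/2$ is a multiple of $b$. We have $e=a\ell$, and we
put
$$w=ab-a-b>0.$$
Modulo $\ell$ we have $b\equiv-1$ and $2a\equiv1$, hence $w\equiv 0$.

\begin{numb}[The graded algebra $\Lambda$]
  Let $\theta$ generate $\Gal(K/k)$ and put $\Lambda=K\#B$. This is a
  local algebra of dimension $\ell e$ with residue field $K$. The
  automorphism $\tau=\theta^a$ satisfies $\tau^2=\theta$, so it also
  generates $\Gal(K/k)$, and
  $$xc=\tau^{-2}(c)x,\qquad yc=\tau(c)y\qquad(c\in K).$$
  Furthermore
  \begin{equation}\label{eq:gap}
    \Lambda_w=0.
  \end{equation}
  For if $w=ib+ja$ with $i,j\geq0$, then $ab=(i+1)b+(j+1)a$. Since $a$
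  and $b$ are coprime, $a$ divides $i+1$, and then the right hand side
  exceeds $ab$.
\end{numb}

Choose $\gamma\in K$ with $\gamma\neq0$ and $\Tr_{K/k}(\gamma)=0$. We let
the group algebra of $\Gal(K/k)$ act additively on $K$, and put
$$\alpha=(1-q\tau^{-2})\gamma,\qquad\beta=(q-\tau)\gamma.$$
The eigenvalues of $\tau^2$ are $\ell$-th roots of unity, whereas
$q^\ell=q\neq1$. Hence $\alpha\neq0$.

\begin{proposition}\label{prop:derivation}
  There is a derivation $\delta$ of $\Lambda$, homogeneous of degree
  $w$, such that
  $$\delta(K)=0,\qquad\delta(x)=\alpha y^{b-1},\qquad
  \delta(y)=\beta x^{a-1}.$$
\end{proposition}
\begin{proof}
  Both prescriptions raise the degree by $w$. Since $\ell$ divides $w$,
  they define a map of $K$-bimodules $Kx\oplus Ky\ra\Lambda$, and hence
  a derivation from $K\#k\langle x,y\rangle$ to $\Lambda$. We check that
  it kills the two relations. Using $x^a=y^b$ we find
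  $$\delta(yx-qxy)
  =\bigl((1-q\tau^{-2})\beta+(\tau-q)\alpha\bigr)\,y^b=0.$$
  Next, $x^iy^{b-1}x^{a-1-i}=q^isy^{b-1}$. With $q^a=q$ and
  $\tau^{2a}=\tau$ this gives
  $$\delta(x^a)=\Bigl(\sum_{i=0}^{a-1}(q\tau^{-2})^i\alpha\Bigr)sy^{b-1}
  =\bigl((1-q\tau^{-1})\gamma\bigr)\,sy^{b-1}.$$
  Finally, $\beta$ has trace zero and $b=\ell-1$, so
  $$\delta(y^b)=\Bigl(\sum_{i=0}^{b-1}\tau^i\beta\Bigr)sy^{b-1}
  =-\tau^{-1}(\beta)\,sy^{b-1}
  =\bigl((1-q\tau^{-1})\gamma\bigr)\,sy^{b-1}.\qedhere$$
\end{proof}

\section{Fractional powers and the deformed algebra}
\label{sec:deformation}
We adjoin to $\Lambda$ an element $z$ which behaves like the formal
pseudo-differential operator $\partial^{-1/w}$, where
$\partial u-u\partial=\delta(u)$.

\begin{lemma}\label{lem:pseudo}
  Let $R$ be a finite dimensional graded algebra over a field of
  characteristic zero, and $\delta$ a derivation of degree $w>0$. The
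  formula
  \begin{equation}\label{eq:product}
    (uz^i)(vz^j)=\sum_{n\geq0}\binom{-i/w}{n}\,u\,\delta^n(v)\,z^{i+j+nw}
  \end{equation}
  makes $\bigoplus_{j\in\ZZ}Rz^j$ an associative algebra. It is graded,
  with $|z|=-1$.
\end{lemma}
\begin{proof}
  The sum is finite since $\delta$ is nilpotent, and it is clearly
  homogeneous. Consider a product of $uz^i$, $vz^j$ and $v'z^h$, and put
  $\lambda=-i/w$, $\mu=-j/w$. For the two bracketings, the coefficients
  of $u\,\delta^n(v)\,\delta^m(v')\,z^{i+j+h+(n+m)w}$ are
  $$\binom{\lambda}{n}\binom{\lambda+\mu-n}{m}\qquad\text{and}\qquad
  \sum_{r+t=m}\binom{\mu}{r}\binom{\lambda}{n+t}\binom{n+t}{n}.$$
  Since
  $\binom{\lambda}{n+t}\binom{n+t}{n}=\binom{\lambda}{n}\binom{\lambda-n}{t}$,
  they agree by Vandermonde's identity.
\end{proof}

\begin{numb}[The algebra $A$ and the automorphism $\psi$]
  Let $P=\bigoplus_j\Lambda z^j$ be the algebra attached to $\Lambda$
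  and the derivation of Proposition~\ref{prop:derivation}. We define
  $$A=P_0=\bigoplus_{j\geq0}\Lambda_jz^j.$$
  Then $\dim_kA=\ell e=\ell^2(\ell^2+1)/2$. The summands with $j>0$ form
  a nilpotent ideal, so $A$ is local with residue field $K$. The element
  $z$ is a unit of $P$ and commutes with $K$. Hence $\psi(r)=zrz^{-1}$
  defines an automorphism of $A$. For $u\in\Lambda_j$ and $m\in\ZZ$ we
  have
  \begin{equation}\label{eq:psi}
    \psi^m(uz^j)=\sum_{n\geq0}\binom{-m/w}{n}\,\delta^n(u)\,z^{j+nw}.
  \end{equation}
  In particular $\psi$ is unipotent.

  If we identify $uz^{|u|}$ with $u$, the product of $A$ is the
  deformation formula of~\cite{cgg}, also called the Jordanian twist.
  Unipotent automorphisms of this type occur, for deformations of
  polynomial rings, in the work of Lecoutre-Sierra~\cite{lecoutre}.
\end{numb}

For a finite dimensional graded $\Lambda$-module $M$ we define the
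$A$-module
$$F(M)=(M\otimes_\Lambda P)_0=\bigoplus_jM_jz^j.$$

\begin{lemma}\label{lem:functor}
  \begin{enumerate}
  \item[(1)] The functor $F$ is exact and preserves dimensions.
  \item[(2)] $F(M(-m))\simeq F(M)_{\psi^m}$ for all $m\in\ZZ$.
  \item[(3)] $F(\Omega M)\simeq\Omega F(M)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) is clear from the definition.

  (2) We have $F(M(-m))=(M\otimes_\Lambda P)_{-m}=F(M)z^m$. For
  $n\in F(M)$ and $r\in A$ we have $(nz^m)r=n\psi^m(r)z^m$.

  (3) By~(2), each $F(\Lambda(-m))$ is free of rank one. By~(1), a
  non-surjective map between two modules of the form $\Lambda(-m)$ is
  sent to a non-surjective map. As $A$ is local, $F$ therefore sends
  minimal graded free resolutions to minimal free resolutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1) and~(2)]
  The functor $-\otimes_B\Lambda$ preserves minimal graded free
  resolutions, and it sends $k$ to the simple $\Lambda$-module $K$. The
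  $A$-module $F(K)$ has dimension $\ell$, so it is simple. By
  Proposition~\ref{prop:simple} and Lemma~\ref{lem:functor}, its $i$-th
  syzygy has dimension $\ell(e\pm1)$ for $0<i<2b$, and dimension $\ell$
  for $i=2b$. This proves~(1).

  Let $M=\Lambda/x\Lambda$ and $N=F(M)$. Then $N$ is a quotient of
  $A=F(\Lambda)$, of length $b$. Lemma~\ref{lem:two-periodic} gives
  $\Omega^2M\simeq M(-e)$. By Lemma~\ref{lem:functor} we get
  $\Omega^2(N_{\psi^m})\simeq N_{\psi^{m+e}}$ for all $m$.

  We claim that the element $xz^b$ of $A$ annihilates $N$. For
  $v\in M_i$ we have
  $$(vz^i)(xz^b)=\sum_{n\geq0}\binom{-i/w}{n}\,v\,\delta^n(x)\,z^{i+b+nw}.$$
  The term with $n=0$ vanishes because $x\Lambda$ is a two-sided ideal.
  Let $n\geq1$. If $i=0$, the binomial coefficient is zero. If $i>0$,
  then $v\delta^n(x)$ has degree greater than $b+w=a(b-1)$, which is the
  top degree of $M$. This proves the claim.

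  On the other hand, let $\bar1\in N$ be the generator. By~\eqref{eq:psi}
  and the same degree argument,
  $$\bar1\cdot\psi^m(xz^b)=-\frac{m}{w}\,\overline{\alpha y^{b-1}}\,z^{b+w}.$$
  This is non-zero for $m\neq0$. Thus
  \begin{equation}\label{eq:ann}
    \psi^m(\Ann N)\not\subseteq\Ann N\qquad(m\neq0).
  \end{equation}
  So $N_{\psi^m}$ and $N$ have different annihilators for $m\neq0$.
  Twisting by powers of $\psi$, we see that the modules $N_{\psi^m}$ are
  pairwise non-isomorphic.
\end{proof}

By Lemma~\ref{lem:criterion}, we already know that $A$ is twisted
periodic and not periodic.

\section{The twist is unipotent}\label{sec:twist}
We now determine the bimodule $\Omega^{2b}_{A^{\env}}(A)$. Put $d=be$,
which is a multiple of $\ell$.

\begin{numb}[The graded bimodule resolution]\label{nr:graded-res}
  By Proposition~\ref{prop:simple} and Lemma~\ref{lem:criterion}, we
  have $\Omega^{2b}_{B^{\env}}(B)=B\xi$, with $\xi$ homogeneous and
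  $\xi u=\varphi_0(u)\xi$ for a graded automorphism $\varphi_0$ of $B$.
  The module $(B/xB)\otimes_BB\xi$ is the direct sum of a projective
  module and of $\Omega^{2b}(B/xB)\simeq(B/xB)(-d)$. It has dimension
  $b$, so the projective summand is zero, and $|\xi|=d$. Since $B_b=kx$
  and $B_a=ky$, we have
  $$\varphi_0(x)=\mu x,\qquad\varphi_0(y)=\nu y,\qquad
  \mu,\nu\in k^{\times},\quad\mu^a=\nu^b.$$
  Applying $K\#-$ we obtain an exact sequence of graded
  $\Lambda$-bimodules
  \begin{equation}\label{eq:bimodule}
    0\ra\Lambda\xi\ra R_{2b-1}\ra\dots\ra R_0\ra\Lambda\ra0,\qquad
    R_i=\Lambda\otimes_KV_i\otimes_K\Lambda,
  \end{equation}
  with graded $K$-bimodules $V_i$. As $\ell$ divides $d$, the element
  $\xi$ commutes with $K$. We extend $\varphi_0$ to $\Lambda$ by the
  identity on $K$.
\end{numb}

A \emph{$\delta$-operator} on a graded $\Lambda$-bimodule $Y$ is a
$k$-linear map $D\colon Y\ra Y$ of degree $w$ such that
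$$D(u\eta v)=\delta(u)\eta v+uD(\eta)v+u\eta\,\delta(v)\qquad
(u,v\in\Lambda,\ \eta\in Y).$$

\begin{lemma}\label{lem:lift}
  The terms of~\eqref{eq:bimodule} carry $\delta$-operators which commute
  with the maps, the operator on $\Lambda$ being $\delta$. They satisfy
  $D(\xi)=0$. Moreover $\varphi_0$ commutes with $\delta$, and
  $\varphi_0^{\,w}=1$.
\end{lemma}
\begin{proof}
  Each $R_i$ has the $\delta$-operator
  $D'=\delta\otimes1\otimes1+1\otimes1\otimes\delta$. Let
  $\pi\colon R_i\ra Y$ be the surjection onto the $i$-th syzygy, and
  assume that $Y$ already has a $\delta$-operator $D$. Then
  $D\pi-\pi D'$ is a bimodule map of degree $w$. Since $R_i$ is
  projective, it equals $\pi h$ for a bimodule endomorphism $h$ of degree
  $w$. The $\delta$-operator $D'+h$ is compatible with $\pi$, and so it
  preserves $\Ker\pi$. The first assertion follows by induction.

  By~\eqref{eq:gap} we have $D(\xi)\in\Lambda_w\xi=0$. Applying $D$ to
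  $\xi u=\varphi_0(u)\xi$ now gives $\varphi_0\delta=\delta\varphi_0$.
  Evaluating at $x$ and using $\alpha\neq0$, we get $\mu=\nu^{b-1}$.
  Together with $\mu^a=\nu^b$ this yields $\nu^w=1$, and hence
  $\mu^w=1$.
\end{proof}

In particular $\varphi_0$ extends to an automorphism of $P$ fixing $z$.
Its restriction to $A$ commutes with $\psi$. The following completes the
proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:twist}
  We have $\Omega^{2b}_{A^{\env}}(A)\simeq A_{\varphi_0\psi^d}$, and
  consequently $\Omega^{2bw}_{A^{\env}}(A)\simeq A_{\psi^{dw}}$.
\end{theorem}
\begin{proof}
  Let $Y$ be a finite dimensional graded bimodule with a
  $\delta$-operator $D$. Then $\delta\oplus D$ is a derivation of the
  algebra $\Lambda\oplus Y$ in which $Y^2=0$. Applying
  Lemma~\ref{lem:pseudo} to it, we see that $\bigoplus_jYz^j$ is a graded
  $P$-bimodule. Its degree zero part
  $\widetilde Y=\bigoplus_jY_jz^j$ is an $A$-bimodule. This construction
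  is functorial for graded bimodule maps commuting with the operators,
  and it is exact. By Lemma~\ref{lem:lift} we get an exact sequence of
  $A$-bimodules
  $$0\ra\widetilde{\Lambda\xi}\ra\widetilde R_{2b-1}\ra\dots\ra
  \widetilde R_0\ra A\ra0.$$

  Since $z$ commutes with $K$, the assignment $v\mapsto vz^{|v|}$ on
  $V_i$ induces a bimodule map
  $A\otimes_KV_i\otimes_KA\ra\widetilde R_i$. It sends
  $uz^{|u|}\otimes v\otimes u'z^{|u'|}$ to $(uvu')z^{|uvu'|}$ plus terms
  with higher powers of $z$. So it is surjective, and bijective by
  dimension. Thus each $\widetilde R_i$ is projective.

  Since $D(\xi)=0$, the element $\xi$ commutes with $z$, and so
  $\xi p=\varphi_0(p)\xi$ for all $p\in P$. Hence
  $\widetilde{\Lambda\xi}$ is free as a left $A$-module on $\xi z^d$, and
  $$(\xi z^d)\,r=\xi\,\psi^d(r)\,z^d=\varphi_0\psi^d(r)\,(\xi z^d)
  \qquad(r\in A).$$
  So $\widetilde{\Lambda\xi}\simeq A_{\varphi_0\psi^d}$. This bimodule is
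  indecomposable and not projective, hence it is the $2b$-th syzygy of
  $A$. The second formula follows from $\varphi_0^{\,w}=1$
  and~\ref{nr:twists}.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:lift} shows that $\Lambda$ itself is periodic. Thus the
  algebra attached to an element $\gamma$ of trace zero is periodic for
  $\gamma=0$ and for no other value. No arithmetic condition on the
  parameter, such as having infinite multiplicative order, is involved.
\end{remark}

\section{Cubic extensions in arbitrary characteristic}\label{sec:cubic}
In positive characteristic unipotent automorphisms have finite order, so
a different example is needed. We replace the three vertices of the
algebra in~\cite{enomoto} by a cubic field, and the coefficients of its
relations by the conjugates of one element. The resolutions below are
adapted from that paper. As our coefficients are not among those
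considered there, we give the proofs.

\begin{numb}[The algebra $\Gamma$]
  Let $K/k$ be any cyclic cubic extension, $\sigma$ a generator of its
  Galois group, and $\varepsilon\in K^\times$. Let $T$ be the ring freely
  generated over $K$ by $x$ and $y$, subject to $cx=x\sigma(c)$ and
  $cy=y\sigma(c)$ for $c\in K$. In this section dimensions and ranks are
  those of right $K$-spaces. Denote by $u_i=xyx\cdots$ and
  $v_i=yxy\cdots$ the two alternating words of length $i$. Let $\Gamma$
  be the quotient of $T$ by the ideal generated by all words of length
  $7$ and by
  $$r_x=x^2-v_5\,\varepsilon^{-1},\qquad r_y=y^2-u_5\,\varepsilon.$$
  It is a local $k$-algebra with residue field $K$. We denote its radical
  by $J$ and its simple module by $S$.
\end{numb}

\begin{lemma}\label{lem:gamma-basis}
  The twelve elements $1,u_1,\dots,u_6,v_1,\dots,v_5$ form a basis of
  $\Gamma$. We have
  \begin{equation}\label{eq:gamma}
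    \begin{gathered}
      x^2=v_5\,\varepsilon^{-1},\qquad y^2=u_5\,\varepsilon,\\
      x^3=u_6\,\varepsilon^{-1},\qquad y^3=u_6\,\sigma(\varepsilon),\qquad
      v_6=u_6\,\sigma(\varepsilon)\varepsilon^{-1},
    \end{gathered}
  \end{equation}
  and all other words vanish.
\end{lemma}
\begin{proof}
  Replacing a square by means of $r_x$ or $r_y$ increases the length of
  a word by $3$. So non-alternating words of length at least $4$ vanish.
  The words $x^2y$, $yx^2$, $xy^2$, $y^2x$ become multiples of
  non-alternating words of length $6$, so they vanish too. Computing
  $x^3$ in two ways, and $y^3$ as $y^2\cdot y$, gives~\eqref{eq:gamma}.
  Hence the twelve elements span.

  Let $\pi$ be the right $K$-linear map from $T$ onto the span of these
  twelve words which fixes them, is given by~\eqref{eq:gamma} on
  $x^2,y^2,x^3,y^3,v_6$, and kills all other words. For
  $r\in\{r_x,r_y\}$ and $c\in K$ we have $cr=r\sigma^2(c)$. It therefore
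  suffices to show $\pi(prp')=0$ for all words $p,p'$. This is clear if
  both are empty. If their total length is at least $2$, both terms of
  $prp'$ are killed. The same is true for $yr_x$, $r_xy$, $xr_y$ and
  $r_yx$. The remaining four elements are
  $$x^3-u_6\varepsilon^{-1},\qquad x^3-v_6\sigma(\varepsilon)^{-1},\qquad
  y^3-v_6\varepsilon,\qquad y^3-u_6\sigma(\varepsilon),$$
  and they are killed by the definition of $\pi$.
\end{proof}

\begin{proposition}\label{prop:gamma}
  \begin{enumerate}
  \item[(1)] We have $\Omega^4S\simeq S$.
  \item[(2)] The modules $U_\lambda=\Gamma/(x-y\lambda)\Gamma$, for
    $\lambda\in K^\times$, have length two and are pairwise
    non-isomorphic. They satisfy
    $\Omega^2U_\lambda\simeq U_{\lambda\rho}$, where
    $\rho=\sigma^2(\varepsilon)\varepsilon^{-1}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) The matrices
  $$d_1=(x,y),\qquad
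  d_2=\begin{pmatrix}x&-v_4\varepsilon\\-u_4\varepsilon^{-1}&y\end{pmatrix},
  \qquad
  d_3=\begin{pmatrix}x\\ y\,(\varepsilon\sigma(\varepsilon))^{-1}\end{pmatrix}$$
  satisfy $d_1d_2=0=d_2d_3$. The image of $d_1$ is $J$, of dimension
  $11$. The first projection of $\Img d_2$ contains
  $u_1,\dots,u_6,v_4,v_5$. The second column of $d_2$, multiplied by
  $u_i$, is $(0,v_{i+1})^t$ for $1\leq i\leq5$. So $d_2$ has rank at
  least $13$. The first projection of $\Img d_3$ contains
  $u_1,\dots,u_6,v_5$, and $d_3u_i$ is a non-zero multiple of
  $(0,v_{i+1})^t$ for $2\leq i\leq5$. So $d_3$ has rank at least $11$.
  As $\Gamma^2$ has dimension $24$, the complex is exact at both middle
  terms, and $\Ker d_3$ has dimension one.

  (2) Let $h=x-y\lambda$. For $2\leq i\leq5$ we have $hv_i=u_{i+1}$ and
  $hu_i=-v_{i+1}\sigma^i(\lambda)$. Moreover
  $hx=x^2-v_2\sigma(\lambda)$ and $hy=u_2-y^2\sigma(\lambda)$. Thus
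  $h\Gamma=hK+J^2$. This is a two-sided ideal of dimension $10$. It is
  the annihilator of $U_\lambda$, and it determines $\lambda$.

  The kernel of left multiplication by $h$ has dimension two. It contains
  $$\eta=u_5+v_5\,\sigma^2(\lambda)\sigma(\varepsilon)\varepsilon^{-1}.$$
  By~\eqref{eq:gamma} we have $\eta y=u_6$ and
  $\eta x=u_6\,\lambda\rho$. So the kernel is $\eta\Gamma$, and
  $\eta(x-y\lambda\rho)=0$. Hence it is isomorphic to $U_{\lambda\rho}$.
\end{proof}

\begin{corollary}\label{cor:gamma}
  If no positive power of $\varepsilon$ lies in $k$, then the even
  syzygies of $U_1$ are pairwise non-isomorphic, and $\Gamma$ is twisted
  periodic but not periodic.
\end{corollary}
\begin{proof}
  The equation $\rho^n=1$ means that $\varepsilon^n$ is fixed by
  $\sigma^2$, that is, $\varepsilon^n\in k$. So $\rho$ has infinite
  order. Now apply Proposition~\ref{prop:gamma} and
  Lemma~\ref{lem:criterion}.
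\end{proof}

\section{Change of the base field}\label{sec:fields}
Let $k'/k$ be a finite separable extension. Suppose that a local
$k'$-algebra with separable residue field has a periodic simple module
and a non-periodic indecomposable non-projective module. These
properties do not change when we regard it as a $k$-algebra. By
Lemma~\ref{lem:criterion} it is then twisted periodic and not periodic
over $k$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  (a) There is a finite Galois extension $K/k$ whose group has an element
  of order $3$. Let $k'$ be the fixed field of this element. We use the
  following lemma of Kaplansky~\cite{kaplansky}: if every element of a
  field $K$ has a positive power in a proper subfield $k'$, then $K/k'$
  is purely inseparable or $K$ is algebraic over a finite field. Neither
  holds here. So there is $\varepsilon\in K^\times$ with no positive
  power in $k'$, and Corollary~\ref{cor:gamma} applies to $K/k'$.

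  (b) Let $\ell$ be an odd prime dividing the degree of a finite
  extension of $k$. Embed this extension in a finite Galois extension
  $K/k$ which contains a primitive $(\ell-1)$-th root of unity $q$. Let
  $\theta\in\Gal(K/k)$ have order $\ell$, and let $k'$ be its fixed
  field. The group $(\ZZ/(\ell-1)\ZZ)^\times$ has order less than $\ell$,
  so $\theta$ fixes $q$. Hence Theorem~\ref{thm:main} applies to $K/k'$.
\end{proof}

Over $\QQ$, for instance, we obtain for every odd prime $\ell$ a local
counterexample whose simple module has period $2(\ell-1)$.

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
  Over a finite field every automorphism of a finite dimensional algebra
  has finite order, so the conjecture holds by~\ref{nr:twists}. Let $k$
  be infinite and finitely generated. Then $k$ is not algebraic over a
  finite field. The algebraic closure $k_0$ of the prime field in $k$ is
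  a finite field or a number field, so there is a separable irreducible
  cubic polynomial over $k_0$. It has no root in $k$, and thus remains
  irreducible over $k$. So Theorem~\ref{thm:local}~(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unipotent}]
  In positive characteristic a unipotent twist has finite order, and the
  algebra is periodic. Let $k$ have characteristic zero, and let $A$ be
  the $\QQ$-algebra of Example~\ref{ex:smallest}. In characteristic zero,
  minimal resolutions are compatible with extension of scalars. By
  Theorem~\ref{thm:twist}, the unipotent automorphism
  $\psi^{dw}\otimes1$ is therefore a twist of $A\otimes_\QQ k$.
  By~\eqref{eq:ann}, no positive power of $\psi\otimes1$ preserves the
  two-sided ideal $(\Ann N)\otimes_\QQ k$. So no positive power is inner,
  and $A\otimes_\QQ k$ is not periodic.
\end{proof}

\begin{thebibliography}{99}

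\bibitem{avramov}
Avramov, L.~L., 1998. Infinite free resolutions. In: Six lectures on
commutative algebra. Vol.~166 of Progr. Math. Birkh\"auser, Basel,
pp.~1--118.

\bibitem{cdim}
Chan, A., Darp\"o, E., Iyama, O., Marczinzik, R., 2020. Periodic trivial
extension algebras and fractionally Calabi-Yau algebras.
arXiv:2012.11927.

\bibitem{cgg}
Coll, V., Gerstenhaber, M., Giaquinto, A., 1989. An explicit deformation
formula with noncommuting derivations. In: Ring theory 1989. Vol.~1 of
Israel Math. Conf. Proc. Weizmann, Jerusalem, pp.~396--403.

\bibitem{dw}
Donovan, W., Wemyss, M., 2016. Noncommutative deformations and flops.
Duke Math. J. 165~(8), 1397--1474.

\bibitem{dugas}
Dugas, A., 2010. Periodic resolutions and self-injective algebras of
finite type. J. Pure Appl. Algebra 214~(6), 990--1000.

\bibitem{eisenbud}
Eisenbud, D., 1980. Homological algebra on a complete intersection, with
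an application to group representations. Trans. Amer. Math. Soc.
260~(1), 35--64.

\bibitem{enomoto}
Enomoto, H., 2026. A counterexample to the periodicity conjecture for
finite-dimensional algebras. arXiv:2609.09732.

\bibitem{es:blocks}
Erdmann, K., Skowro\'nski, A., 2015. The periodicity conjecture for
blocks of group algebras. Colloq. Math. 138~(2), 283--294.

\bibitem{es:surface}
Erdmann, K., Skowro\'nski, A., 2018. Weighted surface algebras.
J. Algebra 505, 490--558.

\bibitem{gp}
Gasharov, V.~N., Peeva, I.~V., 1990. Boundedness versus periodicity over
commutative local rings. Trans. Amer. Math. Soc. 320~(2), 569--580.

\bibitem{gss}
Green, E.~L., Snashall, N., Solberg, \O., 2003. The Hochschild cohomology
ring of a selfinjective algebra of finite representation type. Proc.
Amer. Math. Soc. 131~(11), 3387--3393.

\bibitem{kaplansky}
Kaplansky, I., 1951. A theorem on division rings. Canad. J. Math. 3,
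290--292.

\bibitem{lecoutre}
Lecoutre, C., Sierra, S.~J., 2019. A new family of Poisson algebras and
their deformations. Nagoya Math. J. 233, 32--86.

\bibitem{ls}
Liu, S., Schulz, R., 1994. The existence of bounded infinite
$D\mathrm{Tr}$-orbits. Proc. Amer. Math. Soc. 122~(4), 1003--1005.

\end{thebibliography}
\end{document}
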